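\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\bm{x}}
\newcommand{\be}{\bm{e}}
\newcommand{\bp}{\bm{p}}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}

\begin{document}

\title{On the one-phase Bernoulli free boundary at a Dirichlet--Neumann junction in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study local minimizers of the Alt--Caffarelli functional near a point where a homogeneous Dirichlet condition meets a Neumann condition. Gravina and Leoni showed, for symmetric decreasing minimizers of a planar model, that the free boundary can reach such a point only at a right angle. We prove this for all local minimizers, in every dimension and for $C^{1,\alpha}$ boundaries, and we show that there are no interior singular points nearby. We also find the optimal rate of convergence to the blow-up limit. At scale $\rho$ it is either bounded by a power of $\rho$ or equal to $\exp(-(1+o(1))\sqrt{\log(1/\rho)})$, and the second case occurs exactly in dimensions $N\ge3$.
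\end{abstract}

\section{Introduction}
Let $\Omega\subset\RR^N$, $N\ge2$, be a Lipschitz domain and let $\Gamma\subset\partial\Omega$. In \cite{AC}, Alt and Caffarelli studied the functional
\[
J(u):=\int_\Omega\left(|\nabla u|^2+\chi_{\{u>0\}}Q^2\right)d\bx
\]
among functions equal to a given $u_0\ge0$ on $\Gamma$. An admissible $u\ge0$ of finite energy is a \emph{local minimizer} if $J(u)\le J(v)$ for all admissible $v$ for which $\|\nabla(u-v)\|_{L^2}+\|\chi_{\{u>0\}}-\chi_{\{v>0\}}\|_{L^1}$ is small enough. For smooth positive $Q$, the free boundary $\partial\{u>0\}\cap\Omega$ is smooth outside a closed singular set \cite{AC,W}. This set is empty for $N\le4$ \cite{JS}, and for $N\le6$ according to the recent preprint \cite{OAI}, but it can be nonempty for $N\ge7$ \cite{DJ}.

Near a smooth part of $\Gamma$ on which $u_0=0$, the free boundary is tangent to $\partial\Omega$ \cite{KKS} and of class $C^{1,1/2}$ \cite{CS}. On $\partial\Omega\setminus\overline\Gamma$ minimizers satisfy a Neumann condition; see \cite{R}, and \cite{FTV} for a capillarity condition. Gravina and Leoni \cite{GL} pointed out that the behavior at the junction of the two conditions was an open problem, and treated a planar periodic model. They assumed that the minimizer coincides with its symmetric decreasing rearrangement, in which case periodicity amounts to a Neumann condition. They proved that if the free boundary reaches the junction, then the gradient is bounded there and the angle of contact is $\pi/2$. We know of no later result on this question.

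Here we treat the junction problem with zero Dirichlet datum in every dimension, with no assumption on the shape of the minimizer. Fix $\bx_0\in\partial\Omega$ and $\alpha\in(0,1)$, and assume the following.
\begin{itemize}
\item[(H)] Near $\bx_0$, the boundary $\partial\Omega$ is of class $C^{1,\alpha}$, the set $\Gamma$ is the part of $\partial\Omega$ on one side of an $(N-2)$-dimensional $C^{1,\alpha}$ submanifold $\partial\Gamma\ni\bx_0$, the datum $u_0$ vanishes on $\Gamma$, and $Q$ is positive and of class $C^{0,\alpha}$ up to $\partial\Omega$.
\end{itemize}
Let $\nu$ be the unit vector at $\bx_0$ which is tangent to $\partial\Omega$, normal to $\partial\Gamma$, and points away from $\Gamma$. Set
\begin{align*}
e(\rho)&:=\rho^{-1}\sup\left\{|u(\bx)-Q(\bx_0)((\bx-\bx_0)\cdot\nu)_+|:\bx\in\Omega\cap B_\rho(\bx_0)\right\},\\
b(\rho)&:=\rho^{-1}\sup\left\{|(\bx-\bx_0)\cdot\nu|:\bx\in\partial\{u>0\}\cap\Omega\cap B_\rho(\bx_0)\right\}.
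\end{align*}

\begin{thm}\label{main}
Let $N\ge2$, assume \textup{(H)}, and let $u$ be a local minimizer of $J$ such that $\bx_0\in\overline{\partial\{u>0\}\cap\Omega}$. Then:
\begin{itemize}
\item[$(i)$] $e(\rho)\to0$ and $b(\rho)\to0$ as $\rho\to0^+$. Thus the free boundary has the tangent hyperplane $\nu^\perp$ at $\bx_0$, which is perpendicular to $\partial\Omega$ and tangent to $\partial\Gamma$.
\item[$(ii)$] For some $\rho>0$, the set $\partial\{u>0\}\cap\Omega\cap B_\rho(\bx_0)$ is a $C^1$ hypersurface.
\end{itemize}
\end{thm}

The theorem holds also in the dimensions in which interior singularities exist. In this respect it resembles the boundary regularity theorem of Hardt and Simon for area-minimizing hypersurfaces \cite{HS}. Our second result gives the rate in $(i)$.

\begin{thm}\label{rate}
There is $\beta=\beta(N,\alpha)>0$ such that, under the assumptions of Theorem \ref{main}, one of the following holds as $\rho\to0^+$:
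\begin{itemize}
\item[$(a)$] $e(\rho)+b(\rho)=O(\rho^\beta)$;
\item[$(b)$] $N\ge3$, and both $e(\rho)$ and $b(\rho)$ are of the form $\exp\big(-(1+o(1))\sqrt{\log(1/\rho)}\,\big)$.
\end{itemize}
For every $N\ge3$, case $(b)$ occurs for a minimizer with $Q\equiv1$ and with $\partial\Omega$ and $\partial\Gamma$ flat near $\bx_0$. For this minimizer $\nabla u$ is unbounded in every neighborhood of $\bx_0$, and the normal to the free boundary has no limit at $\bx_0$.
\end{thm}

In particular, the right angle found in \cite{GL} persists for $N\ge3$, but the gradient bound on which its proof rests does not. The slow rate appears when the free boundary crosses $\partial\Gamma$. A layer of the positive phase of thickness $\e$ along $\Gamma$ has capacity of order $1/\log(1/\e)$, and this is the relative speed at which the tilt of the free boundary decays from one scale to the next.

Finally, we return to the model of \cite{GL}, which originates in the theory of water waves \cite{GL18}. Given $m,\lambda>0$ and $0<\gamma<h$, let $\mathcal K_\gamma$ be the class of functions in $H^1_{\loc}(\RR^2_+)$ that are $\lambda$-periodic in $x$, equal $m$ on $\{y=0\}$, and vanish on $\{\pm\lambda/2\}\times(\gamma,\infty)$. Let $\mathcal J_h$ be the functional $J$ with $\Omega=(-\lambda/2,\lambda/2)\times(0,\infty)$ and $Q^2=(h-y)_+$.

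\begin{thm}\label{periodic}
Let $u$ be any local minimizer of $\mathcal J_h$ in $\mathcal K_\gamma$, and suppose that $\bx_0=(-\lambda/2,\gamma)$ belongs to $\overline{\partial\{u>0\}\cap\Omega}$. Then $\nabla u$ is bounded near $\bx_0$, and there is a unit vector $\bp=(p_1,p_2)$ with $p_2\le0$ such that
\[
u(\bx)=\sqrt{h-\gamma}\,((\bx-\bx_0)\cdot\bp)_++o(|\bx-\bx_0|).
\]
If $p_2<0$, then $\partial\{u>0\}$ is an analytic curve in a full neighborhood of $\bx_0$. If $u$ is even in $x$, then $\bp=(0,-1)$.
\end{thm}

So evenness alone gives the horizontal tangent of \cite{GL}, together with analyticity across periods. Without evenness we do not determine $\bp$; every such $\bp$ is possible in the blow-up problem.

We use the blow-up method of \cite{AC,W}, as does \cite{GL}. The main step is the classification of homogeneous minimizers that vanish on a half-hyperplane. We first apply Brock's continuous Steiner symmetrization \cite{B95,B00} in the angle around the edge of the half-hyperplane. The idea of obtaining symmetry from the first variation of this rearrangement is Brock's; see \cite{BH,CWZ} for overdetermined problems. The symmetry yields a positive solution of the linearized problem, which we use in a Liouville argument of the type of \cite{BCN,AmC}. The remaining global minimizers are handled by a variational form of the method of moving spheres \cite{LZ}. For Theorem \ref{rate} we linearize in the spirit of \cite{DS,DSS}, and then compute the first correction to the linearized equation.

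\subsection{Plan of the paper}
Section \ref{background} lists the results that we quote. Section \ref{slit} reduces the problem to one in a slit domain and proves the basic estimates. Blow-up limits are classified in Section \ref{classification}, and Section \ref{spheres} contains the moving spheres lemma. Theorems \ref{main} and \ref{periodic} are proved in Section \ref{proofs}. The last two sections contain the linearization and the proof of Theorem \ref{rate}.

\section{Background results}\label{background}
A \emph{half-plane solution} is a function $(\bx\cdot\bp)_+$ with $|\bp|=1$. We write $B_\rho:=B_\rho(\bm0)$, $\omega_N:=|B_1|$, and $u_\rho(\bx):=u(\rho\bx)/\rho$. Unless a degree is specified, homogeneous means positively homogeneous of degree one.

\begin{thm}[\cite{AC,DS,KN,W}; see also \cite{V}]\label{interior}
Let $Q>0$ be H\"older continuous, and let $u\ge0$ minimize $J$ in $B_1$ for its own boundary values.
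\begin{itemize}
\item[$(i)$] The function $u$ is a viscosity solution of $\Delta u=0$ in $\{u>0\}$, $|\nabla u|=Q$ on $\partial\{u>0\}$. There is $\bar\e=\bar\e(N,\alpha)>0$ with the following property. If a viscosity solution satisfies $(\bx\cdot\bp-\bar\e)_+\le u\le(\bx\cdot\bp+\bar\e)_+$ in $B_1$ with $|\bp|=1$, and $\|Q-1\|_{C^{0,\alpha}}\le\bar\e$, then its free boundary in $B_{1/2}$ is a graph with uniformly bounded $C^{1,\alpha'}$ norm, for some $\alpha'>0$. The graph is analytic if $Q$ is.
\item[$(ii)$] If $Q\equiv1$, the singular set is empty for $N=2$ and has Hausdorff dimension at most $N-3$ otherwise.
\item[$(iii)$] If $Q\equiv1$ and $u\not\equiv0$ is homogeneous, then $|\{u>0\}\cap B_1|\ge\omega_N/2$, with equality only for half-plane solutions.
\end{itemize}
\end{thm}

\begin{thm}[\cite{CS}]\label{wall}
Let $Q>0$ be Lipschitz, and let $u\ge0$ minimize $J$ in a half-ball with zero values on the flat face. Let $\bx$ be an interior point of that face which lies in $\overline{\{u>0\}}$. Then, near $\bx$, the set $\{u>0\}$ is a $C^{1,1/2}$ domain and $u$ is $C^1$ up to its boundary. Moreover $\nabla u(\bx)$ is normal to the face and $|\nabla u(\bx)|\ge Q(\bx)$.
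\end{thm}

\begin{thm}[\cite{B95,B00}; see also {\cite[Section 2]{CWZ}}]\label{brock}
There is a semigroup $I\mapsto I^t$, $t\ge0$, on the subsets of $\RR$ of finite measure, which preserves measure and inclusions and sends $(c-\ell,c+\ell)$ to $(e^{-t}c-\ell,e^{-t}c+\ell)$. Let $f,g\ge0$ be Lipschitz functions supported in $[-\pi,\pi]$, and define $f^t$ by $\{f^t>s\}=\{f>s\}^t$. Then $f^t$ is supported in $[-\pi,\pi]$, $\operatorname{Lip}f^t\le\operatorname{Lip}f$, and
\[
\|f^t-g^t\|_{L^2}\le\|f-g\|_{L^2},\qquad\|(f^t)'\|_{L^2}\le\|f'\|_{L^2},\qquad\|f^t-f\|_{L^\infty}\le\pi t\operatorname{Lip}f.
\]
Moreover $\varphi(f)^t=\varphi(f^t)$ for every continuous nondecreasing $\varphi$ with $\varphi(0)=0$.
\end{thm}

\section{Minimizers in a slit domain}\label{slit}
We write $\bx=(x,y,z)\in\RR\times\RR\times\RR^{N-2}$ and $(x,y)=(r\sin\theta,-r\cos\theta)$ with $|\theta|\le\pi$. The slit, its edge, and the model solution are
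\[
S:=\{x=0,\ y\ge0\},\qquad S_0:=\{x=y=0\},\qquad P(\bx):=(-y)_+.
\]
For a symmetric matrix field $A$ and a function $q$ with $\|A-I\|_{C^{0,\alpha}}+\|q-1\|_{C^{0,\alpha}}\le1/2$, let
\[
E_{A,q}(v;U):=\int_U\left(A\nabla v\cdot\nabla v+q\chi_{\{v>0\}}\right)d\bx,\qquad E:=E_{I,1}.
\]

\begin{definition}
A nonnegative $u\in H^1_{\loc}(U)$ vanishing on $S$ is an \emph{$(A,q)$-minimizer} in $U$ if $E_{A,q}(u;U')\le E_{A,q}(v;U')$ whenever $U'\Subset U$, $v-u\in H^1_0(U')$, and $v=0$ on $S$. It is a \emph{global minimizer} if $U=\RR^N$ and $(A,q)=(I,1)$, and it is \emph{even} if it is even in $x$. We set
\[
Z(u):=\overline{\{u=0\}\setminus S},\qquad F(u):=Z(u)\cap\overline{\{u>0\}}.
\]
When $S$ is replaced by another closed set $K$, we speak of minimizers \emph{with obstacle $K$}.
\end{definition}

\subsection{Reduction to the slit domain}\label{reduction}
A local minimizer of $J$ is an absolute minimizer for perturbations supported in a small ball. Indeed, a competitor with less energy than $u$ has small energy in that ball, and so it is close to $u$ in the required sense.

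Under (H) there is a $C^{1,\alpha}$ parametrization $\Psi$ of $\partial\Omega$ by $\{x=0\}$ which maps $\bm0$ to $\bx_0$ and $S$ to $\overline\Gamma$, and whose differential at $\bm0$ is an isometry. By Whitney's theorem it extends to a $C^{1,\alpha}$ local diffeomorphism such that $\partial_x\Psi$ is the inner unit normal on $\{x=0\}$. On $\{x\ge0\}$ put
\[
\tilde u:=\frac{u\circ\Psi}{Q(\bx_0)},\qquad A:=|\det D\Psi|(D\Psi^TD\Psi)^{-1},\qquad q:=|\det D\Psi|\frac{Q^2\circ\Psi}{Q(\bx_0)^2}.
\]
The entries of $A$ that couple $x$ with the other variables vanish on $\{x=0\}$. Hence reflection in $x$ gives $C^{0,\alpha}$ coefficients, with $A(\bm0)=I$ and $q(\bm0)=1$. The even extension of $\tilde u$ is an $(A,q)$-minimizer, because each half of a competitor is a competitor for the mixed problem. After a dilation, in Theorems \ref{main} and \ref{rate} we may therefore assume that
\begin{equation}\label{reduced}
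u\text{ is an even $(A,q)$-minimizer in }B_2,\qquad A(\bm0)=I,\quad q(\bm0)=1,\qquad\bm0\in F(u),
\end{equation}
and that
\[
e(\rho)=\|u_\rho-P\|_{L^\infty(B_1)},\qquad b(\rho)=\sup\{|y|:\bx\in F(u_\rho)\cap B_1,\ x>0\}.
\]
Indeed, $\Psi$ differs from a rigid motion by $O(|\bx|^{1+\alpha})$, and we will have $\beta<\alpha$.

\subsection{Growth estimates}
\begin{lem}\label{growth}
Let $u$ be an $(A,q)$-minimizer in $B_1$. There are $\alpha_0=\alpha_0(N)\in(0,1)$ and $c,C>0$, depending only on $N$ and $\alpha$, such that:
\begin{itemize}
\item[$(i)$] $\dive(A\nabla u)\ge0$, with equality in $\{u>0\}$, and the local $H^1$ and $C^{0,\alpha_0}$ norms of $u$ are bounded in terms of local bounds for $u$;
\item[$(ii)$] $\sup_{B_\rho(\bx)}u\ge c\rho$ if $\bx\in\overline{\{u>0\}}$ and $B_\rho(\bx)\subset B_1$;
\item[$(iii)$] $\sup_{B_\rho(\bx)}u\le C\rho$ if $\bx\in Z(u)\cap B_c$ and $\rho\le c$.
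\end{itemize}
\end{lem}

\begin{proof}
\textbf{Step 1:} The competitors $(u-t\zeta)_+$, $\zeta\ge0$, show that $u$ is a subsolution. If $v$ solves $\dive(A\nabla v)=0$ in $B_\rho(\bx)\setminus S$ with the boundary values of $u$, minimality gives $\int|\nabla(u-v)|^2\le C\rho^N$. De Giorgi's estimate for $v$ holds up to $S$, since $S$ satisfies a uniform capacity density condition. The usual Morrey iteration now gives the H\"older bound, and the rest of $(i)$ follows.

\textbf{Step 2:} Let $M(s):=\sup_{B_s(\bx)}u$. Compare $u$ with $(u-M(s)\zeta)_+$, where $\zeta$ is a cutoff between $B_{s/2}(\bx)$ and $B_{3s/4}(\bx)$. With Caccioppoli's inequality this gives $|\{u>0\}\cap B_{s/2}(\bx)|\le CM(s)^2s^{N-2}$. The local maximum principle then yields $M(s/4)\le CM(s)^2/s$. If $M(\rho)/\rho$ is small, iteration gives $u(\bx)=0$. This proves $(ii)$ when $u(\bx)>0$, and the general case follows by approximation.

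\textbf{Step 3:} Let $B\Subset B_1$ be a ball of radius $s$ disjoint from $S$, and let $M:=\sup_{B/2}u$, where $B/2$ is the concentric ball of half the radius. We argue as in \cite[Lemma 3.2]{AC}. The solution $v$ in $B$ with the boundary values of $u$ satisfies $v\ge u$. By Harnack's inequality and Hopf's lemma, $v\ge c(M/s)\dist(\cdot,\partial B)$. Hardy's inequality and minimality give
\[
(M/s)^2|\{u=0\}\cap B|\le C\int_B|\nabla(v-u)|^2\le C|\{u=0\}\cap B|.
\]
So either $M\le Cs$, or $u=v>0$ in $B$. In both cases
\begin{equation}\label{harnack}
\sup_{B/2}u\le C\big(\inf_{B/2}u+s\big).
\end{equation}

It suffices to prove $(iii)$ when $\bx\notin S$ and $u(\bx)=0$. Suppose first that $\rho\ge r(\bx)$. Since $S$ is convex, $\bx$ lies in a ball of radius $\rho$ disjoint from $S$, and $u\le C\rho$ at its center. Applying \eqref{harnack} along Harnack chains, which may go around $S_0$, we get $u\le C\rho(\rho/\dist(\cdot,S))^p$ in $B_{2\rho}(\bx)$ for some $p=p(N,\alpha)>0$. The local maximum principle with exponent $1/(2p)$ gives $(iii)$.

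Now let $\rho<r(\bx)$. By the first case and the boundary Schauder estimate on each side of $S$, we have $u\le C\dist(\cdot,S)$ in $B_{r(\bx)/2}(\bx)$. Together with the first case, this settles $\rho\ge\dist(\bx,S)/2$. For smaller $\rho$ we use the alternative above with $B=B_{2\rho}(\bx)$.
\end{proof}

The gradient may blow up at $S_0$, but only like that of $U_0:=r^{1/2}\cos(\theta/2)$. Note that
\begin{equation}\label{signs}
\partial_xU_0=\tfrac12r^{-1/2}\sin(\theta/2),\qquad\partial_yU_0=-\tfrac12r^{-1/2}\cos(\theta/2).
\end{equation}

\begin{lem}\label{gradient}
Let $u$ be a bounded $(I,q)$-minimizer in $B_1$. There are $c=c(N,\alpha)>0$ and $C=C(u)$ such that, for every $\bx\in B_c$ with $u(\bx)>0$, we have $|\nabla u(\bx)-k\nabla U_0(\bx)|\le C$ for some $k=k(\bx)\in[0,C]$. If $S_0\cap B_1\subset Z(u)$, one can take $k=0$.
\end{lem}

\begin{proof}
Let $d:=\min\{c,\dist(\bx,Z(u))\}$. Then $u$ is harmonic in $B_d(\bx)\setminus S$, and $u\le Cd$ there by Lemma \ref{growth}. If $r(\bx)\ge d/4$, the gradient estimates in balls and half-balls give $|\nabla u(\bx)|\le C$. This is always the case if $S_0\cap B_1\subset Z(u)$.

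Otherwise rescale $B_{d/2}(0,0,z)$ to the unit ball. Difference quotients show that all $z$-derivatives of $u$ are locally bounded. So on the slice through $\bx$ the planar Laplacian of $u$ is bounded off $S$. In the variable $w=(-y+ix)^{1/2}$, after odd reflection, the slice becomes a bounded function $V$ on a disk with $|\Delta V|\le C|w|^2$. Potential estimates give $|\nabla V(w)-\nabla V(0)|\le C|w|$. Moreover $\nabla V(0)=(k,0)$ with $k\ge0$, because $u\ge0$. Since $U_0=\operatorname{Re}w$, the chain rule concludes the proof.
\end{proof}

\subsection{Compactness and the monotonicity formula}\label{compactness}
This subsection, like Lemma \ref{growth}$(i)$--$(ii)$, applies equally when the obstacle is a hyperplane or a half-space through the origin, or is empty.

Let $u_j$ be locally uniformly bounded $(A_j,q_j)$-minimizers, with $(A_j,q_j)\to(I,1)$ locally uniformly. A subsequence converges locally uniformly and weakly in $H^1_{\loc}$ to some $u$. If $v$ is a competitor for $u$ and $\eta$ is a cutoff, then $v+(1-\eta)(u_j-u)$ vanishes on the obstacle. So the proof of \cite[Lemma 5.4]{AC} shows that $u$ is an $(I,1)$-minimizer and, taking $v=u$, that the energies converge on balls. By Lemma \ref{growth}$(ii)$, $u_j$ vanishes for large $j$ on each compact subset of the interior of $\{u=0\}$.

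The function of Weiss \cite{W},
\[
W(u,\rho):=\rho^{-N}E(u;B_\rho)-\rho^{-N-1}\int_{\partial B_\rho}u^2,
\]
satisfies, for a.e.\ $\rho$,
\begin{equation}\label{weiss}
\partial_\rho W(u,\rho)=\frac N{\rho^{N+1}}\big(E(\hat u;B_\rho)-E(u;B_\rho)\big)+\frac1{\rho^{N+2}}\int_{\partial B_\rho}(\bx\cdot\nabla u-u)^2,
\end{equation}
where $\hat u$ is the homogeneous extension of $u|_{\partial B_\rho}$. Since the obstacle is a cone, $\hat u$ is a competitor. Hence, for a global minimizer, $W$ is nondecreasing, and it is constant only if $u$ is homogeneous. Consequently, if
\begin{equation}\label{linear}
c\rho\le\sup_{B_\rho}u\le C\rho
\end{equation}
for small, respectively large, $\rho$, then the limits of $u_\rho$ as $\rho\to0$, respectively $\rho\to\infty$, are nonzero homogeneous global minimizers.

For a homogeneous global minimizer, $W=|\{u>0\}\cap B_1|$. The trace on $\partial B_1$ of each component of $\{u>0\}$ has first Dirichlet eigenvalue $N-1$. By the Faber--Krahn inequality on the sphere,
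\begin{equation}\label{FK}
\text{each component of $\{u>0\}$ occupies at least half of the measure of $B_1$.}
\end{equation}

\section{Classification of blow-up limits}\label{classification}
\begin{thm}\label{liouville}
Let $N\ge2$ and let $u$ be a global minimizer satisfying \eqref{linear} for all $\rho>0$. Then $u=(\bx\cdot\bp)_+$ with $|\bp|=1$, $\bp\perp S_0$, and $\bp\cdot\be_y\le0$. In particular, if $u$ is even then $u=P$.
\end{thm}

\begin{proof}
It suffices to treat homogeneous $u$. Indeed, that case gives $W(u,0^+)=W(u,\infty)=\omega_N/2$ in general, so that $W$ is constant. Assume from now on that $u$ is homogeneous.

\textbf{Step 1:} The set $\{u>0\}$ is connected. Otherwise $u>0$ a.e., by \eqref{FK}. Comparison with the harmonic replacement then shows that $u$ is harmonic, hence positive, in the connected set $\RR^N\setminus S$, a contradiction.

Suppose that $u$ depends on only two variables in some orthonormal frame. Being homogeneous and harmonic in a single sector, it equals $a(\bx\cdot\bp)_+$ with $a>0$ and $|\bp|=1$. The free boundary condition gives $a=1$, and the conditions on $\bp$ follow from $u=0$ on $S$. So we may assume $N\ge3$, and it remains to show that $u$ depends on two variables.

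\textbf{Step 2:} We symmetrize in $\theta$. Parametrize $\partial B_1\setminus S$ by $M\times(-\pi,\pi)$, where $M$ is the hemisphere $\{p=(r,z):|p|=1,\ r>0\}$. Let $f(p,\theta)$ be the trace of $u$, extended by zero to $|\theta|\ge\pi$. Its Dirichlet integral on the sphere is
\[
\mathcal D(f)=\int_M\int_\RR\left(|\nabla_pf|^2+r^{-2}(\partial_\theta f)^2\right)r\,d\theta\,dp.
\]
By Lemma \ref{gradient}, $f$ is locally Lipschitz and $\partial_\theta f$ is bounded. Let $f^t(p,\cdot):=f(p,\cdot)^t$. Theorem \ref{brock} shows that the inner integral in $\mathcal D$ does not increase, for a.e.\ $p$, when $f$ is replaced by $f^t$. For $\nabla_pf$ this follows by applying the $L^2$ contraction to difference quotients. The same holds for truncations of $f$. Therefore, if $\mathcal D_{V,I}(f)$ denotes the part of the integral where $p\in V$ and $f\in I$, then
\begin{equation}\label{localize}
\mathcal D(f)-\mathcal D(f^t)\ge\mathcal D_{V,I}(f)-\mathcal D_{V,I}(f^t)
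\end{equation}
for every open $V\subset M$ and every open interval $I\Subset(0,\infty)$.

For $\xi\in\partial B_1$ and $\rho\le1$ let $v(\rho\xi):=\rho f^{t(1-\rho)}(\xi)$. This function has finite energy, vanishes on $S$, and equals $u$ on $\partial B_1$. The measure of $\{f^\tau>0\}$ and the integral of $(f^\tau)^2$ over the sphere do not depend on $\tau$. In particular $\int f^\tau\partial_\tau f^\tau=0$ for a.e.\ $\tau$. Since $|\partial_\tau f^\tau|\le C$, the inequality $E(u;B_1)\le E(v;B_1)$ reduces to
\begin{equation}\label{second}
\int_0^1\big(\mathcal D(f)-\mathcal D(f^{t(1-\rho)})\big)\rho^{N-1}d\rho\le Ct^2.
\end{equation}

\textbf{Step 3:} We claim that there is $\theta_0$ such that $f(p,\theta)$ is a nonincreasing function of $|\theta-\theta_0|$ for every $p$. Let $s_0\in(0,\max f(p_0,\cdot))$ be a regular value of $f(p_0,\cdot)$. For $(p,s)$ in a small connected neighborhood $V\times I$ of $(p_0,s_0)$,
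\[
\{f(p,\cdot)>s\}=\bigcup_{i=1}^n(\theta_i-\ell_i,\theta_i+\ell_i),
\]
where $\theta_i$ and $\ell_i$ are smooth in $(p,s)$, the intervals are uniformly separated, and $\partial_s(\ell_i\pm\theta_i)\le-c<0$. For small $t$, the corresponding set for $f^t$ is obtained by replacing $\theta_i$ with $e^{-t}\theta_i$: it contains these disjoint intervals and has the same measure. Changing variables from $\theta$ to $s$, we find
\[
\mathcal D_{V,I}(f^t)=\sum_{i=1}^n\sum_\pm\int_{V\times I}\mathcal G\big(\nabla\ell_i\pm e^{-t}\nabla\theta_i\big)\,r\,dp\,ds,\qquad\mathcal G(\xi,\sigma):=\frac{|\xi|^2+r^{-2}}{-\sigma},
\]
where $\nabla=(\nabla_p,\partial_s)$. The function $\mathcal G$ is strictly convex on $\{\sigma<0\}$. If some $\theta_i$ is not constant, the right-hand side is an even, strictly convex function of the parameter $e^{-t}$ on $[-1,1]$, so its derivative at $1$ is positive. Then \eqref{localize} gives $\mathcal D(f)-\mathcal D(f^t)\ge ct$ for small $t$, contradicting \eqref{second}.

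Thus each $\theta_i$ is constant, and $f$ agrees with $\tilde f(p,\theta):=f(p,2\theta_i-\theta)$ on an open subset of $\{f>0\}$. By analyticity they agree on a component of $\{f>0\}\cap\{\tilde f>0\}$. By continuity this component is relatively closed in both $\{f>0\}$ and $\{\tilde f>0\}$, which are connected by Step 1. Hence $f=\tilde f$. Two different reflection symmetries would make $f$ periodic in $\theta$, which is impossible. So all the $\theta_i$, for all choices of $(p_0,s_0)$, equal one number $\theta_0$. The claim follows from Sard's theorem.

\textbf{Step 4:} We derive an inequality for the linearized problem. If $\theta_0\ne0$, then $u$ vanishes in a wedge with edge $S_0$, so $\nabla u$ is bounded by Lemma \ref{gradient}. In this case we rotate the $(x,y)$-plane, and reflect it if necessary, so that $\theta_0$ becomes $0$ and the original slit lies in $\{x<0\}\cup S_0$. Then $u$ vanishes near $S\setminus S_0$ in the new coordinates.

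In either case $u$ is now even, and it is an unconstrained minimizer near each point of $\{x\ge0\}\setminus S$. Let
\[
D:=\{u>0,\ x>0\},\qquad T:=\{u>0,\ x=0\}\subset\{y<0\}.
\]
The set $D$ is connected, by Step 1 and evenness. By Step 3, Lemma \ref{gradient}, \eqref{signs}, and homogeneity,
\begin{equation}\label{onesided}
-\partial_\theta u=y\partial_xu-x\partial_yu\ge0,\qquad-\partial_xu\le C,\qquad\partial_yu\le C,\qquad|\nabla_zu|\le C\quad\text{in }D.
\end{equation}
By Theorem \ref{wall},
\begin{equation}\label{onslit}
\text{at each point of $\overline D\cap(S\setminus S_0)$, $\nabla u|_D$ has a limit of the form $a\be_x$ with $a\ge1$.}
\end{equation}
Let $\Sigma$ be the union of $S_0$ and the singular free boundary points in $\{x\ge0\}\setminus S$. By Theorems \ref{interior} and \ref{wall}, $\Sigma$ is closed and has locally finite $\HH^{N-2}$ measure, hence zero capacity. Choose smooth $0\le\eta_k\le1$ vanishing near $\Sigma\cap\overline{B_1}$, with $\eta_k\to1$ a.e.\ and $\int_{B_1}|\nabla\eta_k|^2\to0$. Put $\zeta:=(1-|\bx|)_+$ and $\eta:=\eta_k\zeta$.

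Let $\phi$ and $\psi$ be derivatives of $u$ along infinitesimal rigid motions. They are harmonic in $D$. On the regular free boundary the inner normal is $n=\nabla u$, and $D^2u\,n$ is parallel to $n$. Hence $\partial_n\phi=(\partial_{nn}u)\phi$ there, and likewise for $\psi$. Assume that:
\begin{itemize}
\item $\psi\ge0$ in $D$ and $\psi\not\equiv0$;
\item $w:=\phi_+$ is bounded in $D$ and vanishes near each point of $S\setminus S_0$;
\item either $w=0$ on $T$, or $\partial_x\psi=0$ on $T$.
\end{itemize}
By the maximum principle and Hopf's lemma, $\psi>0$ in $D$ and on the regular free boundary in $\{x>0\}$. With $Y:=\psi\nabla(w/\psi)$, we claim that
\begin{equation}\label{picone}
\frac12\int_D\eta^2|Y|^2-2\int_D\eta_k^2\zeta w\frac{\bx\cdot Y}{|\bx|}\le2\int_{D\cap B_1}w^2|\nabla\eta_k|^2+\int_T\eta^2w|\partial_x\phi|.
\end{equation}
For $\delta>0$ let $Y_\delta:=\nabla w-w\nabla\psi/(\psi+\delta)$. Then
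\[
\dive(\eta^2wY_\delta)=\eta^2|Y_\delta|^2+2\eta w\nabla\eta\cdot Y_\delta.
\]
Near the support of $\eta w$, the function $u$ is smooth up to $\partial D$, which consists of $T$ and the regular free boundary. These meet orthogonally, by evenness. So the divergence theorem applies. The integrand on the free boundary is $-\eta^2w^2(\partial_{nn}u)\delta/(\psi+\delta)$, and its integral tends to zero with $\delta$. The integrand on $T$ is $-\eta^2w\partial_x\phi$. It follows that $\eta Y_\delta$ is bounded in $L^2(D)$ and converges weakly to $\eta Y$. Passing to the limit, and using Young's inequality on the term containing $\nabla\eta_k$, we obtain \eqref{picone}.

\textbf{Step 5:} We apply \eqref{picone} three times. Each time, the second assumption on the list follows from \eqref{onesided} and \eqref{onslit}.

First take $\psi=-\partial_\theta u$ and $\phi=-\partial_xu$. Then $w=0$ on $T$. Since $\psi$ has degree one and $w$ has degree zero, $\bx\cdot Y=-w$. Letting $k\to\infty$ gives $w=0$, that is, $\partial_xu\ge0$ in $D$.

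By \eqref{onesided} we now have $x\partial_yu\le y\partial_xu\le0$ in $D\cap\{y<0\}$, and so $\partial_yu\le0$ on $T$. We may thus repeat the argument with the same $\psi$ and with $\phi=\partial_yu-\e\partial_xu$. Letting $\e\to0^+$, we get $\partial_yu\le0$ in $D$.

Finally take $\psi=-\partial_yu$. It is not identically zero, since $T\neq\emptyset$ and $u=0$ on $S$. By evenness $\partial_x\psi=0$ on $T$. Take $\phi=\pm\partial_{z_i}u-\e\partial_xu$. Now $\bx\cdot Y=0$, $w\le C$ uniformly in $\e$, and the last term in \eqref{picone} is at most $C_k\e$. Letting $\e\to0^+$ and then $k\to\infty$, we see that both functions $(\pm\partial_{z_i}u)_+/\psi$ are constant in $D$. Hence $\partial_{z_i}u=c_i\partial_yu$ in $D$, and by evenness a.e.\ in $\RR^N$. So $u$ is constant along $N-2$ independent directions, and Step 1 concludes the proof.
\end{proof}

\section{A monotonicity lemma}\label{spheres}
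\begin{lem}\label{kelvin}
Let $K=S$ or $K=\{x\le0\}$. Let $u_j$ be $(I,q_j)$-minimizers with obstacle $K$ in balls exhausting $\RR^N$, with $q_j\to1$ in $C^{0,1}_{\loc}$ and $u_j\to(\bx\cdot\bp)_+$ locally uniformly. Let $\be\in K$ be a unit vector with $\be\cdot\bp<0$. Then there is $\delta>0$ such that $(\bx+\be)\cdot\nabla u_j\le0$ a.e.\ in $B_\delta$ for all large $j$.
\end{lem}

\begin{proof}
Use polar coordinates $\bx=-\be+\rho\xi$. For $R>0$ let
\[
\bx^*:=-\be+\frac{R^2}\rho\xi,\qquad v^*(\bx):=\Big(\frac R\rho\Big)^{N-2}v(\bx^*),\qquad\hat q_j(\bx):=\Big(\frac R\rho\Big)^{2N}q_j(\bx^*).
\]
The inequality $v(\bx)\le v^*(\bx)$ means that $\rho^{(N-2)/2}v$ is not larger at $\bx$ than at $\bx^*$.

\textbf{Step 1:} Let $a:=-\be\cdot\bp>0$ and $\Xi:=\{\xi\in\partial B_1:\xi\cdot\bp<-(1-1/N)a\}$. This is a cap containing $\be$. We have
\[
\partial_\rho\big(\rho^{(N-2)/2}\,\bx\cdot\bp\big)=\rho^{(N-4)/2}\big(\tfrac N2\,\bx\cdot\bp-a\big).
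\]
At $\rho=1$ we have $\bx\cdot\bp\le a/N$ on $\overline\Xi$, with equality on $\partial\Xi$. Fix $\tau>0$ so small that, for $|\rho-1|\le3\tau$, the derivative above is negative on $\overline\Xi$ and $\bx\cdot\bp>0$ on $\partial\Xi$. For $|R-1|\le\tau$ let
\[
U:=\{\xi\in\Xi,\ R<\rho<(1+\tau)R\}.
\]
We claim that $u_j\le u_j^*$ on $\partial U$ for large $j$, uniformly in $R$. On $\{\rho=R\}$ there is equality. Near the segments $\{\xi\in\partial\Xi,\ |\rho-1|\le3\tau\}$ we have $u_j\to\bx\cdot\bp$ in $C^1$, which settles the lateral boundary. On the outer boundary, the limit inequality is strict in a neighborhood of $\{\bx\cdot\bp\ge0\}$, and $u_j$ vanishes on the remaining part.

\textbf{Step 2:} The Kelvin transform preserves differences of Dirichlet integrals of functions with equal traces. Hence $u_j^*$ minimizes $E_{I,\hat q_j}(\cdot\,;U)$ with obstacle $K^*:=\{\bx\in U:\bx^*\in K\}$. In $U$ we have $\bx=\bx^*+t(\bx^*+\be)$ with $t>0$. As $K$ is a convex cone containing $\be$, it follows that $K^*\subset K$. Moreover $\hat q_j<q_j$ in $U$ for large $j$, because $(R/\rho)^{2N}\le1-c(\rho-R)$ while $|q_j(\bx^*)-q_j(\bx)|\le o(1)(\rho-R)$.

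Thus $u_j\wedge u_j^*$ and $u_j\vee u_j^*$ are competitors for $u_j$ and $u_j^*$, respectively. On $U$,
\[
E_{I,q_j}(u_j\wedge u_j^*)+E_{I,\hat q_j}(u_j\vee u_j^*)=E_{I,q_j}(u_j)+E_{I,\hat q_j}(u_j^*)-\int_{\{u_j>0=u_j^*\}}(q_j-\hat q_j).
\]
Therefore $u_j\wedge u_j^*$ is a minimizer, and it has the same positivity set as $u_j$ up to a null set. Their average has this positivity set too, so strict convexity of the Dirichlet integral shows that they coincide. Hence $u_j\le u_j^*$ in $U$. Varying $R$, we see that $\rho^{(N-2)/2}u_j$, and therefore $u_j$, is nonincreasing in $\rho$ in a fixed neighborhood of the origin.
\end{proof}

\begin{cor}\label{global}
Let $u$ satisfy \eqref{linear} for large $\rho$. If $u$ is an even global minimizer, it does not depend on $z$. If $u$ is a global minimizer with obstacle $\{x\le0\}$, it depends only on $x$.
\end{cor}

\begin{proof}
Let $u_{\rho_j}\to v$ with $\rho_j\to\infty$. In the first case $v=P$, by Theorem \ref{liouville}. In the second, \eqref{FK} shows that $v$ is positive a.e., hence harmonic, in $\{x>0\}$, so $v=ax_+$ with $a>0$. In both cases write $v=(\bx\cdot\bp)_+$. Lemma \ref{kelvin} gives $(\bx/\rho_j+\be)\cdot\nabla u\le0$ in $B_{\delta\rho_j}$. So $\be\cdot\nabla u\le0$ for every $\be$ in the obstacle with $\be\cdot\bp<0$. Now let $\be$ tend to an arbitrary unit vector of $S_0$, respectively of $\{x=0\}$.
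\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{periodic}}\label{proofs}
\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1:} Assume \eqref{reduced}. By Lemma \ref{growth}, every limit of $u_\rho$ as $\rho\to0$ is an even global minimizer satisfying \eqref{linear} at all scales. Theorem \ref{liouville} gives $e(\rho)\to0$. Let $\bx\in F(u)\cap B_\rho$. If $y\le0$, then $|y|=|u(\bx)-P(\bx)|$. If $y>0$, then $P=0$ in $B_y(\bx)$, and Lemma \ref{growth}$(ii)$ gives $cy\le\sup_{B_{2\rho}}|u-P|$. Thus
\begin{equation}\label{be}
b(\rho)\le Ce(2\rho),
\end{equation}
which proves $(i)$.

\textbf{Step 2:} Suppose that $(ii)$ fails. Then there are singular free boundary points $\bx_j=(x_j,y_j,z_j)\to\bm0$ with $x_j>0$. Put $r_j:=r(\bx_j)$. By Lemma \ref{growth}, along a subsequence $u(\bx_j+x_j\,\cdot)/x_j\to v$, where $v$ satisfies \eqref{linear} and is an unconstrained minimizer in $B_1$. It suffices to show that $v$ has a half-plane blow-up at $\bm0$. In that case Theorem \ref{interior}$(i)$, applied in the original coordinates, shows that $\bx_j$ is regular for large $j$. Up to a subsequence there are three cases.

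\emph{Case 1: $r_j/x_j$ is bounded.} Then $v$ is a translate of an even global minimizer. It depends on two variables by Corollary \ref{global}, and Theorem \ref{interior}$(ii)$ applies.

\emph{Case 2: $r_j/x_j\to\infty$ and $y_j>0$.} Then $v\chi_{\{x>-1\}}$ is a translate of a global minimizer with obstacle $\{x\le0\}$. It depends on one variable by Corollary \ref{global}.

\emph{Case 3: $r_j/x_j\to\infty$ and $y_j<0$.} Then $v$ is an unconstrained minimizer in $\RR^N$. Let $\tilde v$ be a limit of $u(\bx_j+r_j\,\cdot)/r_j$. As in Case 1, $\tilde v$ depends on two variables and is unconstrained in $B_1$, so $W(\tilde v,0^+)=\omega_N/2$. Let
\[
w_j(\bx):=q(\bx_j)^{-1/2}u\big(\bx_j+A(\bx_j)^{1/2}\bx\big).
\]
For $\rho<r_j/2$ we have $E(w_j;B_\rho)\le C\rho^N$, and $w_j$ minimizes in $B_\rho$ a functional whose coefficients are within $C\rho^\alpha$ of $(I,1)$. So it minimizes $E(\cdot\,;B_\rho)$ up to an error $C\rho^{N+\alpha}$, and \eqref{weiss} gives $\partial_\rho W(w_j,\rho)\ge-C\rho^{\alpha-1}$. Hence, for all $R>0$ and $0<\tau<1/2$,
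\[
W(v,R)=\lim_jW(w_j,Rx_j)\le\lim_jW(w_j,\tau r_j)=W(\tilde v,\tau).
\]
Thus $W(v,\cdot)\le\omega_N/2$. By Theorem \ref{interior}$(iii)$, the blow-ups of $v$ are half-plane solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
For small $\rho$, the function $w:=u(\bx_0+\rho\,\cdot)/(\rho\sqrt{h-\gamma})$ is an $(I,q)$-minimizer with $q=1-\rho y/(h-\gamma)$, and $S_0=\{\bm0\}\subset F(w)$. Lemma \ref{gradient} gives the gradient bound. By Theorem \ref{liouville}, all blow-ups are half-plane solutions with $p_2\le0$. In particular
\begin{equation}\label{slope}
w(\bx)\le(1+o(1))|\bx|\quad\text{as }\bx\to\bm0.
\end{equation}
The set of blow-ups is connected. So if they all have $p_2=0$, there is only one, and we are done.

Suppose that some blow-up has $p_2<0$. By Lemma \ref{kelvin} with $\be=\be_y$, we can choose $\rho$ arbitrarily small so that, in some $B_\delta$ with $\delta<1$, $w$ is nonincreasing along rays from $(0,-1)$. Assume that $(0,t)$, with $0<t<\delta$, lies in the closure of $\{w>0,\ x>0\}$. By Theorem \ref{wall}, as $x\to0^+$,
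\[
w(x,0)\ge w((1+t)x,t)\ge\big((1+t)\sqrt{q(0,t)}+o(1)\big)x.
\]
For $\rho<(h-\gamma)/2$ we have $(1+t)\sqrt{q(0,t)}>1$, which contradicts \eqref{slope}. The side $x<0$ is treated in the same way. So $w$ vanishes near every point of $(S\cap B_\delta)\setminus\{\bm0\}$, and it is a viscosity solution of the unconstrained problem in $B_\delta\setminus\{\bm0\}$.

The viscosity condition also holds at $\bm0$. Indeed, if $\varphi$ is smooth and $\varphi_+$ touches $w$ from below there, with $\varphi(\bm0)=0$, then blowing up gives $(\nabla\varphi(\bm0)\cdot\bx)_+\le(\bx\cdot\bp)_+$, so $|\nabla\varphi(\bm0)|\le1$. Touching from above gives the opposite inequality. By Theorem \ref{interior}$(i)$, applied at a small scale, the free boundary is analytic near $\bm0$, and the blow-up is unique. Finally, if $u$ is even then so is $w$, by periodicity, and $\bp=(0,-1)$.
\end{proof}

\section{Linearization at the junction}
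We begin with a comparison principle in integral form.

\begin{lem}\label{comparison}
Let $U$ be a bounded Lipschitz domain and $\Phi\in C^2(\overline U)$. Let $u\in H^1(U)$ be nonnegative and zero on $S$, and suppose that $E(u;U)\le E(v;U)+\kappa$ for all $v\in u+H^1_0(U)$ vanishing on $S$.
\begin{itemize}
\item[$(i)$] If $|\nabla\Phi|\ge1$ in $U$ and $\Phi\le u$ on $\partial U\cup(S\cap U)$, then $2\int_U(\Phi-u)_+\Delta\Phi\le\kappa$.
\item[$(ii)$] If $|\nabla\Phi|\le1$ in $U$ and $u\le\Phi_+$ on $\partial U$, then $-2\int_U(u-\Phi_+)_+\Delta\Phi\le\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
Take $v=u\vee\Phi$ in $(i)$ and $v=u\wedge\Phi_+$ in $(ii)$. Then a.e.
\[
|\nabla v|^2+\chi_{\{v>0\}}-|\nabla u|^2-\chi_{\{u>0\}}\le2\nabla\Phi\cdot\nabla(v-u).
\]
Where $u$ and $v$ are both positive this follows from convexity. Where exactly one of them vanishes it follows from the bound on $|\nabla\Phi|$. Now integrate by parts.
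\end{proof}

Fix $k:=3+N/\alpha_0$, with $\alpha_0$ as in Lemma \ref{growth}.

\begin{prop}\label{linearization}
Let $B$ be $\RR^N$ or an open ball centered at $\bm0$. Let $\e_j\to0^+$ and $L_j:=\log(1/\e_j)$. Suppose that in each open $U\Subset B$, for large $j$, the function $u_j$ is an even $(A_j,q_j)$-minimizer with
\[
|u_j-P|\le C_U\e_j,\qquad|A_j-I|+|q_j-1|\le\e_j^k.
\]
Along a subsequence, $(u_j-P)/\e_j\to H$ locally uniformly in $B\cap\{y<0\}$, where $H$ is harmonic in $B$ and even in $x$ and in $y$. Moreover:
\begin{itemize}
\item[$(i)$] Given $\delta>0$, each $\bx_1\in B\cap\{y=0\}$ has a neighborhood in which, for large $j$,
\[
u_j+y\ge\e_j(\min\{H(\bx_1),0\}-\delta),\qquad\text{and}\qquad u_j+y\le\e_j(H(\bx_1)+\delta)\ \text{ on }\overline{\{u_j>0\}}.
\]
Consequently $\e_j^{-1}\|u_j-P\|_{L^\infty(B_\rho)}\to\sup_{B_\rho}|H|$ whenever $B_\rho\Subset B$.
\item[$(ii)$] For every $\zeta\in C_c^\infty(B)$ that is even in $y$,
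\[
\frac{L_j}{\e_j}\int(u_j-P)\Delta\zeta\,d\bx\to\pi\int_{S_0}\zeta H_+\,dz.
\]
\item[$(iii)$] If $(A_j,q_j)=(I,1)$ and each $\nabla u_j$ is bounded in a fixed ball $B_\tau\subset B$, then $H\le0$ on $S_0\cap B_\tau$.
\end{itemize}
\end{prop}

\begin{proof}
We drop the index $j$, and write $\kappa:=\e^k$ and $\chi:=\chi_{\{u>0\}}$. All estimates are on compact subsets of $B$. There $u$ has bounded energy and minimizes $E$ up to an error $C\kappa$. By Lemma \ref{growth}$(ii)$,
\begin{equation}\label{flat}
(-y-C_0\e)_+\le u\le(-y+C_0\e)_+.
\end{equation}

\textbf{Step 1:} Let
\[
G:=\nabla u+\chi\be_y,\qquad\tilde G:=A\nabla u+(1-\kappa)\chi\be_y,
\]
so that $\|G-\tilde G\|_{L^2}\le C\kappa$. We claim that $\sigma:=\dive\tilde G$ is a nonnegative measure. Let $\zeta\ge0$ be an $H^1$ function of compact support. Comparing $u$ with $(u-t\zeta)_+$, and using $A\nabla u\cdot\nabla u+q\ge-2(1-\kappa)\partial_yu$, we get
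\[
-2(1-\kappa)\int_{\{u\le t\zeta\}}\partial_yu\le-2t\int_{\{u>t\zeta\}}A\nabla u\cdot\nabla\zeta+O(t^2).
\]
Since $\int\partial_y(u\wedge t\zeta)=0$, the left-hand side equals $2(1-\kappa)t\int_{\{u>t\zeta\}}\partial_y\zeta$. Dividing by $t$ and letting $t\to0^+$ gives $\int\tilde G\cdot\nabla\zeta\le0$, as claimed.

Take $\zeta=(u+y+C_0\e)\eta^2$ with a cutoff $0\le\eta\le1$. The field $\tilde G$ vanishes a.e.\ on $\{u=0\}$, while on $\{u>0\}$ we have $\nabla(u+y)=G$ and $|u+y|\le C_0\e$. Therefore
\[
\int\eta^2|G|^2\le C\e^2\int|\nabla\eta|^2+C\kappa^2.
\]
We use this with a fixed cutoff, and then with its product with $\min\{1,\frac2L\log_+\frac1r\}$. On compact sets this gives
\begin{equation}\label{caccioppoli}
\int|G|^2\le C\e^2,\qquad\int_{\{r\le\sqrt\e\}}|G|^2\le\frac{C\e^2}L.
\end{equation}

\textbf{Step 2:} Let $\zeta$ be Lipschitz, compactly supported, and zero on $S_0$. For $|t|\|\nabla\zeta\|_\infty\le1/2$, the map $\bx\mapsto\bx+t\zeta\be_y$ preserves $S$. Composing $u$ with it changes $E$ by $-t\int\mathcal T\cdot\nabla\zeta+O(t^2\|\nabla\zeta\|_\infty^2)$, where
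\[
\mathcal T:=(|\nabla u|^2+\chi)\be_y-2\partial_yu\nabla u=2G+|G|^2\be_y-2(G\cdot\be_y)G.
\]
Choosing $t=\pm\sqrt\kappa/\|\nabla\zeta\|_\infty$, we obtain $|\int\mathcal T\cdot\nabla\zeta|\le C\sqrt\kappa\|\nabla\zeta\|_\infty$. By \eqref{caccioppoli},
\begin{equation}\label{offedge}
\Big|\int\zeta\,d\sigma\Big|\le C\e^2\|\nabla\zeta\|_\infty.\qquad\text{In particular, locally,}\quad\int r\,d\sigma\le C\e^2.
\end{equation}
On the other hand, $\nabla P+\chi_{\{y<0\}}\be_y=0$. So every $\zeta\in C_c^\infty(B)$ satisfies
\begin{equation}\label{identity}
\int\zeta\,d\sigma=\int(u-P)\Delta\zeta-\int(\chi-\chi_{\{y<0\}})\partial_y\zeta+O(\kappa\|\nabla\zeta\|_{L^2}).
\end{equation}
By \eqref{flat}, the second integrand on the right is supported in $\{|y|\le C_0\e\}$. If $\zeta$ is fixed and even in $y$, that integral is $O(\e^2)$.

On compact subsets of $\{y<0\}$ we have $\dive(A\nabla(u-P))=\dive((A-I)\be_y)$. By De Giorgi's estimate, a subsequence of $(u-P)/\e$ converges there locally uniformly to a function $H$, which we extend evenly in $y$. By \eqref{offedge} and \eqref{identity}, $H$ is harmonic in $B\setminus S_0$. It is locally bounded, hence harmonic in $B$.

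\textbf{Step 3:} We prove $(i)$. Write $\bx'=(x,z)$, and let
\[
U:=\{|\bx'-\bx_1'|<\rho,\ |y|<\tau\},\qquad g:=M|\bx'-\bx_1'|^2-NMy^2+y,\qquad M:=\frac{2C_0+1}{\rho^2}.
\]
Choose $\rho$ and then $\tau$ so small that, on $\overline U$,
\[
|H-H(\bx_1)|<\delta,\qquad\partial_yg\ge\tfrac12,\qquad g\ge M|\bx'-\bx_1'|^2-\delta.
\]
Define
\[
\overline\Phi:=-y+\e\big(H(\bx_1)+2\delta+g\big),\qquad\underline\Phi:=-y+\e\big(\min\{H(\bx_1),0\}-2\delta-g\big).
\]
For large $j$ we have $|\nabla\overline\Phi|\le1\le|\nabla\underline\Phi|$ and $\Delta\underline\Phi=-\Delta\overline\Phi=2M\e$. Also $\underline\Phi<0$ on $S\cap U$. Finally, $\underline\Phi\le u\le\overline\Phi_+$ on $\partial U$. On the side and the top this follows from \eqref{flat}, and on the bottom from the convergence to $H$.

By Lemma \ref{comparison}, the integrals of $(\underline\Phi-u)_+$ and $(u-\overline\Phi_+)_+$ over $U$ are $O(\e^{k-1})$. These functions are bounded in $C^{0,\alpha_0}$. Their suprema are therefore $O(\e^{(k-1)\alpha_0/(N+\alpha_0)})=o(\e)$. If $\bx\in\overline{\{u>0\}}$ is close to $\bx_1$ and $\overline\Phi(\bx)=-s<0$, then $s\le C\e$ and $u=o(\e)$ in $B_s(\bx)$. Lemma \ref{growth}$(ii)$ gives $s=o(\e)$. Thus, near $\bx_1$, we have $u\ge\underline\Phi-o(\e)$, and $u\le\overline\Phi+o(\e)$ on $\overline{\{u>0\}}$.

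Since $g(\bx_1)=0$ and $\delta$ is arbitrary, the two inequalities in $(i)$ follow. They give $|u-P|\le\e(|H(\bx_1)|+\delta)$ near $\bx_1$. A covering argument and the convergence in $\{y<0\}$ now yield the convergence of the norms.

\textbf{Step 4:} Let $R:=\e L^2$, and let $\varrho(x,y)$ be a standard radial mollifier in the plane, supported in $\{r<R\}$. Fix $\zeta\in C_c^\infty(B)$, nonnegative and even in $y$. We claim that
\begin{equation}\label{inner}
\frac12\int_{S_0}\zeta\min\{H,0\}\,dz-o(1)\le\frac1\e\int(u-P)\zeta\varrho\,d\bx\le o(1).
\end{equation}
By \eqref{flat}, the set $\{y>0\}$ contributes $O(\e/R)=o(1)$. The lower bound then follows from $(i)$.

For the upper bound let $l:=\e/L$, and let $D$ be the planar half-disk $\{x^2+(y-l)^2<4R^2,\ y<l\}$. The function $w:=(u+y-l)_+$ satisfies $|\nabla w|\le|G|$ in $\{y<l\}$. For each $z$ it vanishes on the segment $\{x=0,\ 0<y<l\}$. We apply Poincar\'e's inequality on the concentric dyadic half-disks with radii between $l$ and $2R$, and compare consecutive means. For a.e.\ $z$ this gives
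\[
R^{-2}\int_Dw^2\,dx\,dy\le C\log(R/l)\int_D|G|^2\,dx\,dy.
\]
By \eqref{caccioppoli}, the integral in $z$ of the right-hand side is $O(\e^2L^{-1}\log L)=o(\e^2)$. Since $D\supset\{r<R,\ y<0\}$ and $u-P\le w+l$ there, \eqref{inner} follows.

\textbf{Step 5:} Let $\ell:=\varrho*\log(1/r)$, the convolution being in $(x,y)$. Then $\Delta\ell=-2\pi\varrho$ and $|\nabla\ell|\le1/r$. Moreover $\ell=\log(1/r)$ for $r\ge R$, and $\ell=L+o(L)$ for $r\le R$. We use \eqref{identity} with the test function $\zeta\ell$.

By \eqref{offedge}, $\sigma(\{r>R\}\cap\operatorname{supp}\zeta)\le C\e/L^2$. So the left-hand side is $(L+o(L))\int\zeta\,d\sigma+o(\e)$. Since $|\partial_y(\zeta\ell)|\le C|y|(L+(r+R)^{-2})$, the last two terms on the right are $O(\e^2L+\e^2/R)=o(\e)$. By dominated convergence, and because $H$ is harmonic and even in $y$,
\[
\frac1\e\int(u-P)(\ell\Delta\zeta+2\nabla\ell\cdot\nabla\zeta)\to\frac12\int H\Big(\log\frac1r\,\Delta\zeta+2\nabla\log\frac1r\cdot\nabla\zeta\Big)=\pi\int_{S_0}\zeta H\,dz.
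\]
Altogether,
\[
(1+o(1))\frac L\e\int\zeta\,d\sigma=\pi\int_{S_0}\zeta H\,dz-\frac{2\pi}\e\int(u-P)\zeta\varrho\,d\bx+o(1).
\]
By \eqref{inner}, the measures $(L/\e)\sigma$ are locally bounded. Any weak limit $\mu$ is nonnegative, is supported on $S_0$ by \eqref{offedge}, and satisfies $\pi H\,dz\le\mu\le\pi H_+\,dz$ there. Hence $\mu=\pi H_+\,dz$. Now \eqref{identity} gives $(ii)$.

In the setting of $(iii)$, exact minimality gives $\int\mathcal T\cdot\nabla\zeta=0$ when $\zeta=0$ on $S_0$. Given any $\zeta\in C_c^\infty(B_\tau)$, apply this to $\zeta\min\{1,r/s\}$ and let $s\to0$. Since $\mathcal T$ is bounded in $B_\tau$, the identity holds for $\zeta$. Thus $\int\zeta\,d\sigma=O(\e^2)$, and $\mu=0$ in $B_\tau$.
\end{proof}

\section{Proof of Theorem \ref{rate}}
\begin{proof}[Proof of Theorem \ref{rate}]
Let $\beta:=\alpha/(2k)$ and assume \eqref{reduced}. If $e(\rho)=O(\rho^\beta)$, then $(a)$ holds by \eqref{be}. In the first two steps we assume that this is not the case, and we prove $(b)$.

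\textbf{Step 1:} Consider the slowly varying envelope
\[
\bar e(\rho):=\max_{0<s\le1}\min\{\rho/s,s/\rho\}^\beta e(s).
\]
It satisfies $\bar e\ge e$, $\bar e(\rho)\ge c\rho^\beta$, and $\bar e(R\rho)\le\max\{R,1/R\}^\beta\bar e(\rho)$. By Theorem \ref{main}, $\bar e(\rho)\to0$ as $\rho\to0$.

Given $\rho_j\to0$, Proposition \ref{linearization} applies in $\RR^N$ to $u_{\rho_j}$ with $\e_j=\bar e(\rho_j)$, because $k\beta<\alpha$. The limit $H$ is an entire harmonic function with $|H|\le\max\{|\bx|^{1+\beta},|\bx|^{1-\beta}\}$, so it is linear. It is even in $x$ and $y$. Hence, along a subsequence,
\begin{equation}\label{neutral}
H=\xi\cdot z\ \text{ for some }\xi\in\RR^{N-2},\qquad e(R\rho_j)/\bar e(\rho_j)\to|\xi|\ \text{ for all }R>0.
\end{equation}
The last convergence is locally uniform in $R$, since $\rho e(\rho)$ is monotone.

We claim that $|\xi|=1$. Let the maximum defining $\bar e(\rho_j)$ be attained at $s_j$. Then $\bar e(s_j)=e(s_j)$. If a subsequence of $s_j$ stayed away from zero, along it we would have $\bar e(\rho_j)\le C\rho_j^\beta$, and so $e(s)\le Cs^\beta$ for $s\ge\rho_j$. This contradicts our assumption. So $s_j\to0$, and \eqref{neutral}, applied to $s_j$, gives $e(Rs_j)/e(s_j)\to1$ for every $R$. It follows that $s_j/\rho_j\to1$. Otherwise, moving $s_j$ toward $\rho_j$ by a fixed factor would increase the quantity being maximized. Therefore $e(s_j)/\bar e(\rho_j)\to1$, and the claim follows. In particular $N\ge3$, and $e(\rho)/\bar e(\rho)\to1$ as $\rho\to0$.

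By Proposition \ref{linearization}$(i)$, the line $\{x=1/4,\ z=-\xi/2\}$ contains a free boundary point of $u_{\rho_j}$ with $-C\e_j\le y\le-\e_j/3$. Together with \eqref{be}, this shows that $b(\rho)$ and $e(\rho)$ are comparable for small $\rho$.

\textbf{Step 2:} Choose $\vartheta\in C_c^\infty(1/2,1)$ with $\omega_N\int s^{N+1}\vartheta\,ds=2$, so that $\int_{\{y<0\}}z_1^2\vartheta(|\bx|)\,d\bx=1$. Let
\[
a(\rho):=\int(u_\rho-P)\,z\,\vartheta(|\bx|)\,d\bx\in\RR^{N-2},\qquad\varphi(s):=\int_s^\infty t\vartheta(t)\,dt.
\]
We have $\Delta(z\varphi(|\bx|))=-z\big((N+2)\vartheta+|\bx|\vartheta'\big)$. Differentiating, we find
\[
\rho a'(\rho)=\int(u_\rho-P)\,\Delta(z\varphi(|\bx|))\,d\bx.
\]
Along the subsequence of Step 1, $a(\rho_j)/\e_j\to\xi$. By Proposition \ref{linearization}$(ii)$,
\[
\frac{L_j}{\e_j}\rho_ja'(\rho_j)\to\pi\int_{\RR^{N-2}}z\,\varphi(|z|)(\xi\cdot z)_+\,dz=\frac\pi2\,\xi\,\frac{\omega_{N-2}}N\int s^{N+1}\vartheta\,ds=\frac\xi2,
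\]
where we used $N\omega_N=2\pi\omega_{N-2}$. The sequence $\rho_j$ was arbitrary. So $|a(\rho)|/e(\rho)\to1$, and $\Lambda:=\log(1/|a|)$ satisfies
\[
\rho\frac d{d\rho}\Lambda^2=-2\Lambda\frac{a\cdot\rho a'}{|a|^2}\to-1\quad\text{as }\rho\to0.
\]
Integration gives $\Lambda^2=(1+o(1))\log(1/\rho)$, which proves $(b)$.

\textbf{Step 3:} We construct the example. Let $N\ge3$ and $\e_j:=1/j$. Let $u_j$ minimize $E$ in $B_1\cap\{x>0\}$ among functions that vanish on $S$ and equal
\[
\big(-y+\e_jz_1\min\{1,j|x|\}\big)_+
\]
on the hemisphere. Its even extension minimizes $E(\cdot\,;B_1)$ with obstacle $S$. Apply Lemma \ref{comparison} with $\kappa=0$ and $\Phi=-y\mp(\e_j+t(3-e^{-y}))$, and let $t\to0^+$. This gives $|u_j-P|\le\e_j$. So Proposition \ref{linearization} applies in $B_1$.

The functions $(u_j-P)/\e_j$ are harmonic in $B_1\cap\{y<-\e_j\}$ and equal $z_1$ on $\partial B_1\cap\{y<-\e_j,\ |x|>\e_j\}$. Hence the bounded harmonic function $H$ has boundary values $z_1$ off $\{xy=0\}$, and $H=z_1$.

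Fix a small $\tau>0$. For large $j$, Proposition \ref{linearization}$(iii)$ shows that $\nabla u_j$ is unbounded in $B_\tau$. By Lemma \ref{gradient}, some point of $S_0\cap\overline{B_\tau}$ then lies in $\overline{\{u_j>0\}}$. By Proposition \ref{linearization}$(i)$, the point of $S_0$ with $z=(-\tau,0,\dots,0)$ does not. On the segment from the latter point to the former, the first point of $\overline{\{u_j>0\}}$ belongs to $F(u_j)$. Since $\tau$ is arbitrary, there are points of $F(u_j)\cap S_0$ tending to $\bm0$. We translate them to the origin, which does not change $H$. Let $e_j$ be the function $e$ associated with the translated $u_j$. Then
\begin{equation}\label{initial}
e_j(s)/\e_j\to1\quad\text{locally uniformly for }s\in(0,1/4].
\end{equation}

Suppose that $(a)$ holds for infinitely many $j$. For these, $s^{-\beta/2}e_j(s)$ attains its maximum over $(0,1/4]$ at some $s_j$. By \eqref{initial}, $s_j\to0$. By Lemma \ref{growth} and Theorem \ref{liouville}, $(u_j)_{s_j}\to P$, so $e_j(s_j)\to0$. Apply Proposition \ref{linearization} to $(u_j)_{s_j}$, with $e_j(s_j)$ in place of $\e_j$. We obtain an entire harmonic function $H$ with $\sup_{B_R}|H|\le R^{1+\beta/2}$ for all $R>0$, and with equality for $R=1$. The bound for large $R$ makes $H$ affine, and the bound for small $R$ then makes it zero, a contradiction. Thus $(b)$ holds for all large $j$.

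\textbf{Step 4:} Fix such a $u=u_j$. By Step 1, its rescalings have a linearized limit $\xi\cdot z$ with $|\xi|=1$. By Proposition \ref{linearization}$(iii)$, $\nabla u$ is unbounded in every neighborhood of $\bm0$.

By Lemma \ref{gradient}, there are then points $\bx_1\in S_0\setminus Z(u)$ arbitrarily close to $\bm0$. Since $u_\rho\to P$, the function $u$ vanishes near $\bx_1+|\bx_1|\be_y$. On the segment from $\bx_1$ to this point, the first point of $Z(u)$ lies in $F(u)\cap(S\setminus S_0)$. By evenness it is a limit of free boundary points in $\{x>0\}$, and by Theorem \ref{wall} their inner normals tend to $\be_x$. On the other hand, by Theorem \ref{interior}$(i)$, the inner normals to the free boundary of $u_\rho$ near the point $\be_x$ tend to $-\be_y$ as $\rho\to0$. So the normal has no limit at the origin.
\end{proof}

\end{document}
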